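\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mis}{\operatorname{mis}}

\title{Exceptional and Iterated Sumsets in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N=2^n$. Alon and Zamir proved that the family of sumsets $A+A$ in $\F_2^n$ nearly coincides with the family of sets containing a hyperplane, and so has $(1+o(1))(N-1)2^{N/2}$ members.
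We show that the symmetric difference of the two families has size asymptotically $N^2 3^{N/4}$, and that the number of sumsets is $(N-1)2^{N/2}+2^{(\gamma+o(1))N}$, where $\gamma$ is given by a finite maximum and $\frac1{16}\log_2 42\le\gamma<\frac14\log_2 3$.
For every fixed $k\ge3$ we also find the first two terms of the number of $k$-fold sumsets $kA$, and describe almost all of these sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a subset $A$ of an Abelian group and an integer $k\ge2$, the \emph{$k$-fold sumset} of $A$ is $kA=\{a_1+\dots+a_k \mid a_i\in A\}$. A set of the form $2A=A+A$ is called a \emph{sumset}.
Green and Ruzsa~\cite{GR} showed that $\F_p$ contains $2^{p/3+o(p)}$ sumsets. Sargsyan considered other groups~\cite{S15} and iterated sums in $\F_p$~\cite{S12}, and Alon, Granville and Ubis~\cite{AGU} counted the sets $A+B$ in $\F_p$ whose two summands are large.

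This paper concerns the hypercube $\F_2^n$. Put $N:=2^n$, let $\cS_n$ be the family of sumsets in $\F_2^n$, and let $\cH_n$ be the family of sets that contain a hyperplane, that is, a linear subspace of co-dimension~$1$.
Following the estimates of~\cite{S15,CNRSZ}, Alon and Zamir~\cite{AZ} proved that
\[
|\cS_n|\sim (N-1)2^{N/2}\qquad\text{and}\qquad |\cS_n\Delta\cH_n|=o(|\cS_n|).
\]
Their proof gives $|\cH_n\setminus\cS_n|\le \frac12N^23^{N/4}$ and $|\cS_n\setminus\cH_n|\le 2^{N/2-\sqrt N/2^{O(\sqrt n)}}$. With an estimate of Park~\cite{Park} to which they point, the second bound becomes $2^{N/2-\Omega(N/\sqrt n)}$. The argument counts sets $A$ rather than sets $A+A$, and they observe that this count is as large as $2^{N/2-o(N)}$.
Our first theorem gives the true size of both differences.

\begin{theorem}\label{thm:difference}
There is a constant $c>0$ such that each of $|\cS_n\setminus\cH_n|$ and $|\cH_n\setminus\cS_n|$ equals
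\[
\left(1+O(2^{-cN})\right)(N-1)(N/2-1)\,3^{N/4}.
\]
In particular, $|\cS_n\Delta\cH_n|\sim N^23^{N/4}$.
\end{theorem}

The two differences cancel in $|\cS_n|$, so the second term of $|\cS_n|$ is exponentially smaller than either of them. To describe it, define
\begin{equation}\label{eq:gamma}
\gamma:=2^{-25}\max_{T,z}\ \log_2\left|\{T+Y \mid Y\subseteq\F_2^{24},\ z\notin Y+Y\}\right|,
\end{equation}
where $T$ ranges over the subsets of $\F_2^{24}$ with $2\le|T|\le24$, and $z$ ranges over $\F_2^{24}\setminus(T+T)$.

\begin{theorem}\label{thm:second}
$|\cS_n|=(N-1)2^{N/2}+2^{(\gamma+o(1))N}$, and
\[
0.3370\ldots=\tfrac1{16}\log_242\ \le\ \gamma\ <\ \tfrac14\log_23=0.3962\ldots.
\]
\end{theorem}

We conjecture that $\gamma=\frac1{16}\log_242$, but we have not been able to evaluate the maximum in~\eqref{eq:gamma}.

Alon and Zamir also asked for the size of the family $\cS_{n,k}:=\{kA\mid A\subseteq\F_2^n\}$ when $k>2$. We answer this for every fixed $k$.
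Call a coset of a subspace of co-dimension $k-1$ a \emph{flat}. It has $M:=N/2^{k-1}$ elements. If $k$ is odd then every flat is called \emph{admissible}, and if $k$ is even then the admissible flats are those not containing $0$. Let
\[
\cH_{n,k}:=\{S\subseteq\F_2^n \mid \F_2^n\setminus S \text{ is contained in an admissible flat}\},
\]
so that $\cH_{n,2}=\cH_n$. Write $\binom{n}{k-1}_2$ for the number of subspaces of co-dimension $k-1$, let $\sigma\in\{0,1\}$ be the residue of $k$ modulo $2$, and put
\[
f:=(2^{k-1}-1+\sigma)\binom{n}{k-1}_2,\qquad
g:=\frac{N^{\sigma}M^{k-2}(M-1)}{(k-1)!}\prod_{i=0}^{k-2}(N-2^i).
\]
Thus $f$ is the number of admissible flats.

\begin{theorem}\label{thm:iterated}
There is a constant $c>0$ such that for every fixed $k\ge2$,
\[
|\cS_{n,k}\setminus\cH_{n,k}|=\left(g+O(2^{-cM})\right)3^{M/2},\qquad
|\cH_{n,k}\setminus\cS_{n,k}|=\left(f(M-1)+O(2^{-cM})\right)3^{M/2},
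\]
and
\[
|\cS_{n,k}|=f\,2^{M}+\left(g-f(M-1)+O(2^{-cM})\right)3^{M/2}.
\]
\end{theorem}

In particular $|\cS_{n,k}|\sim f2^M$, and almost all $k$-fold sumsets belong to $\cH_{n,k}$. For $k=2$ we have $g=f(M-1)=(N-1)(N/2-1)$, which gives Theorem~\ref{thm:difference}. For $k\ge3$ we have $f(M-1)=o(g)$, so the second term of $|\cS_{n,k}|$ is asymptotically $g\,3^{M/2}$.

The lower bounds extend the construction in~\cite{CNRSZ,AZ}, in which one point is added to a subset of the complement of a hyperplane.
The upper bounds start from the idea of Green and Ruzsa~\cite{GR} of replacing $A$ by a structured set; we use Green's regularity lemma~\cite{Green} for this. Together with the known structure of sets of doubling less than~$2$, it shows that we may assume $A$ lies in $k$ parallel flats and is sparse in all but one of them. The problem then reduces to counting unions of translates of a fixed set, which we do by counting maximal independent sets in a bipartite graph.

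\section{Notation}\label{sec:notation}

We write $G=\F_2^n$ and $A^c=G\setminus A$, and we set $0A=\{0\}$. The integer $k\ge2$ is fixed, $n$ is large in terms of $k$, and the asymptotic notation may depend on $k$. Logarithms are to base~$2$. If $\delta\le1/2$, then $G$ has at most $2^{h(\delta)N}$ subsets of size at most $\delta N$, where $h$ is the binary entropy function.

The \emph{direction} of a flat is the subspace of which it is a coset. Two distinct flats share at most $M/2$ points. If $B$ lies in a coset of a subspace $V$ and $|B|>|V|/2$, then $B+B=V$ by the pigeonhole principle. For $z\ne0$, a set $Y$ is \emph{$z$-free} if $z\notin Y+Y$.

A quantity is \emph{negligible} if it is $O(2^{-cM}3^{M/2})$ for some absolute constant $c>0$. Multiplying a negligible quantity by $2^{o(M)}$ leaves it negligible. Both $2^{2M/3}$ and $7^{M/4}$ are negligible.

\section{Simple Bounds}\label{sec:simple}

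In this section we describe the sets $A$ that produce almost all $k$-fold sumsets. For $k=2$, the counting arguments here are those of~\cite[Section~4]{AZ}.

\begin{definition}
A \emph{frame} is a sequence $C_0,\dots,C_{k-1}$ of flats with a common direction $V$ that are affinely independent as points of $G/V$. The \emph{flat of the frame} is $F=C_0+\dots+C_{k-1}$.
A set $A$ \emph{fits} the frame if $A=A_0\cup\dots\cup A_{k-1}$ with $\emptyset\ne A_i\subseteq C_i$ for all $i$. It is \emph{simple} if in addition $|A_i|=1$ for all $i\ge1$.
\end{definition}

Whenever a frame and a set fitting it are given, the letters $V,F,C_i,A_i$ have this meaning.
The flats of frames are exactly the admissible flats. Indeed, for odd $k$, translating a frame by $x$ translates $F$ by $x$. For even $k$, the flat $F=\sum_{i\ge1}(C_i+C_0)$ is the sum of a basis of $G/V$, and these sums are the nonzero elements of $G/V$.

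\begin{lemma}\label{lem:frame}
Suppose that $A$ fits a frame, and let $S=kA$.
\begin{enumerate}
\item[(i)] $S\cap F=A_0+A_1+\dots+A_{k-1}$.
\item[(ii)] If $A_0+A_0=V$, then $F^c\subseteq S$.
\item[(iii)] Suppose that $A_0+A_0=V\setminus\{z\}$ for some $z\in V$, and that $A_i=\{a_i\}$ for $i\ge1$. With $a=a_1+\dots+a_{k-1}$, we have $F^c\setminus S=\{a+a_i+z\mid 1\le i\le k-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subseteq\{0,\dots,k-1\}$ with $|J|\equiv k\pmod 2$, put $C_J=V+\sum_{i\in J}C_i$. These $2^{k-1}$ cosets are distinct by affine independence, so they partition $G$. A sum of $k$ elements of $A$ lies in $C_J$ exactly when $J$ is the set of indices $i$ for which it uses $A_i$ an odd number of times. Writing $D=\bigcup_i(A_i+A_i)\subseteq V$, we get
\[
S\cap C_J=\sum_{i\in J}A_i+\frac{k-|J|}{2}\,D .
\]
This proves (i) and (ii).
In (iii) we have $D=V\setminus\{z\}$, so adding $D$ to two or more points of a coset of $V$ gives the whole coset. Hence $C_J\subseteq S$ if $|J|\le k-4$, and also if $|J|=k-2$ and $0\in J$. The remaining cosets other than $F$ have $J=\{1,\dots,k-1\}\setminus\{i\}$ for some $i\ge1$, and there $S\cap C_J=a+a_i+D$.
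\end{proof}

\begin{lemma}\label{lem:zfree}
Let $F$ be a flat with direction $V$, and let $z\in V\setminus\{0\}$. There are $3^{M/2}$ $z$-free sets $B\subseteq F$. All but at most $M7^{M/4}$ of them satisfy $B+B=V\setminus\{z\}$, and for each such $B$ the affine span of $F\setminus B$ is $F$.
\end{lemma}

\begin{proof}
The $z$-free sets are the independent sets of a perfect matching on $F$. For $z'\in V\setminus\{0,z\}$, the sets that are both $z$-free and $z'$-free are the independent sets of $M/4$ disjoint $4$-cycles, and there are $7^{M/4}$ of them. Finally, a $z$-free set $B$ has $|F\setminus B|\ge M/2$. If $F\setminus B$ does not span $F$, then $F\setminus B$ and $B$ are parallel affine hyperplanes of $F$, so $|B+B|=M/2<M-1$.
\end{proof}

\begin{proposition}\label{prop:H}
$|\cH_{n,k}|=f2^M-O(f^22^{M/2})$ and $|\cH_{n,k}\setminus\cS_{n,k}|\le f(M-1)3^{M/2}$.
\end{proposition}

\begin{proof}
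Each admissible flat has $2^M$ subsets, and two distinct flats have at most $2^{M/2}$ subsets in common. This gives the first estimate.

Let $S=F^c\cup B$, where $F$ is admissible with direction $V$ and $B\subseteq F$. Suppose that $B+B=V$. Choose a frame with flat $F$ and points $a_i\in C_i$ for $i\ge1$, and put $A_0=B+a_1+\dots+a_{k-1}$. By Lemma~\ref{lem:frame}, $S$ is the $k$-fold sumset of $A_0\cup\{a_1,\dots,a_{k-1}\}$. So if $S\notin\cS_{n,k}$, then $B$ is $z$-free for one of the $M-1$ nonzero vectors $z\in V$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Let $\cD$ be the family of all sets $kA$ in which $A$ is simple in some frame and $A_0+A_0$ misses exactly one element of $V$.

\begin{theorem}\label{thm:lower}
$\cD\subseteq\cS_{n,k}\setminus\cH_{n,k}$, and $|\cD|$ differs from $g\,3^{M/2}$ by a negligible amount.
\end{theorem}

Given a frame, points $a_i\in C_i$ for $i\ge1$ with sum $a$, and $z\in V\setminus\{0\}$, put $w_i=a+a_i+z$ and $E=\{w_1,\dots,w_{k-1}\}$. We call the triple $(F,z,E)$ a \emph{pattern}. By Lemma~\ref{lem:frame}, the members of $\cD$ are exactly the sets
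\begin{equation}\label{eq:D}
B\cup(F^c\setminus E),\qquad\text{where $(F,z,E)$ is a pattern, $B\subseteq F$ and $B+B=V\setminus\{z\}$.}
\end{equation}

\begin{lemma}\label{lem:patterns}
There are exactly $g$ patterns.
\end{lemma}

\begin{proof}
Fix $V$ and $z$. The number of tuples $(C_0,a_1,\dots,a_{k-1})$ for which $C_0,a_1+V,\dots,a_{k-1}+V$ is a frame is
\[
2^{k-1}M^{k-1}|GL_{k-1}(\F_2)|=NM^{k-2}|GL_{k-1}(\F_2)|.
\]
Such a tuple is determined by $(F,w_1,\dots,w_{k-1})$ and $a$, since $a_i=w_i+a+z$ and $C_0=F+a$. If $k$ is odd, then $a=w_1+\dots+w_{k-1}$. If $k$ is even, then translating the tuple by $x$ changes $a$ to $a+x$ and leaves $F$ and the $w_i$ unchanged. So the map from tuples to $(F,w_1,\dots,w_{k-1})$ is $N^{1-\sigma}$-to-one.

The $w_i$ are distinct, and permuting the $a_i$ permutes them. Hence there are
\[
N^\sigma M^{k-2}|GL_{k-1}(\F_2)|/(k-1)!
\]
patterns with the given $V$ and $z$. There are $(M-1)\binom{n}{k-1}_2$ choices of $V$ and $z$, and $\binom{n}{k-1}_2|GL_{k-1}(\F_2)|=\prod_{i=0}^{k-2}(N-2^i)$.
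\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be as in~\eqref{eq:D}, so that $S^c=(F\setminus B)\cup E$. By Lemma~\ref{lem:zfree}, $F\setminus B$ spans $F$. Since $E$ is a nonempty subset of $F^c$, no flat contains $S^c$, and $S\notin\cH_{n,k}$.

By Lemmas~\ref{lem:zfree} and~\ref{lem:patterns}, the number of quadruples $(F,z,E,B)$ in~\eqref{eq:D} is $g\,3^{M/2}$ up to a negligible error. The sets $S$ and $F$ determine $B$, $E$ and $z$. If $S$ comes from two quadruples with flats $F\ne F'$, then $S^c\subseteq(F\cap F')\cup E\cup E'$. There are at most $g^22^{M/2+2k}$ such sets $S$, and each comes from at most $g$ quadruples. The overcount is therefore negligible.
\end{proof}

\section{Structural Tools for the Upper Bound}\label{sec:tools}

\subsection{Unions of Translates}\label{sec:translates}

For a nonempty set $T\subseteq\F_2^m$ and a nonzero $z\in\F_2^m$, define
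\[
\cB(T,z):=\{T+Y\mid Y\subseteq\F_2^m\text{ is $z$-free}\},\qquad \theta(T,z):=2^{-m}\log|\cB(T,z)|.
\]
Translating $T$ does not change $\cB(T,z)$. Suppose that $W$ is a subspace containing $T$ and $z$. Then $Y$ is $z$-free if and only if $Y\cap C$ is $z$-free for every coset $C$ of $W$, and $(T+Y)\cap C=T+(Y\cap C)$. So $\cB(T,z)$ is a product of identical families, one for each coset, and $\theta(T,z)$ has the same value in $W$ as in $\F_2^m$. By~\eqref{eq:gamma}, $2\gamma$ is the largest value of $\theta(T,z)$ in $\F_2^{24}$ subject to $2\le|T|\le24$ and $z\notin T+T$.

\begin{theorem}\label{thm:translates}
There is an absolute constant $\theta_0<\frac12\log3$ such that $\theta(T,z)\le\theta_0$ whenever $|T|\ge2$. If also $z\notin T+T$, then $\theta(T,z)\le2\gamma$. Moreover, $\frac1{16}\log42\le\gamma<\frac14\log3$.
\end{theorem}

We first treat large sets $T$. Write $\mis(\Gamma)$ for the number of maximal independent sets of a graph $\Gamma$. The next proof branches on a vertex of maximum degree until the graph is sparse, much as in the work of Ilinca and Kahn~\cite{IK}.

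\begin{lemma}\label{lem:mis}
For $t\ge25$, a $t$-regular bipartite graph with $L$ vertices on each side has at most $2^{2L/3}$ maximal independent sets.
\end{lemma}

\begin{proof}
For an induced subgraph $\Gamma$ with $v$ vertices and $e$ edges, put $\mu(\Gamma)=\frac{13}{24}v-\frac{5}{12t}e$. The whole graph has $\mu=2L/3$, so it suffices to prove $\mis(\Gamma)\le2^{\mu(\Gamma)}$. We use induction on $v$. Let $d$ be the maximum degree of $\Gamma$.

If $d\le t/5$, then $e\le vt/10$ and $\mu(\Gamma)\ge v/2$. A maximal independent set is determined by its intersection with the smaller side, so $\mis(\Gamma)\le2^{v/2}$.

Otherwise, let $u$ be a vertex of degree $d$, let $\Gamma'=\Gamma-u$, and let $\Gamma''$ be obtained by deleting $u$ and its neighbors. Then $\mis(\Gamma)\le\mis(\Gamma')+\mis(\Gamma'')$. Put $x=\frac{13}{24}-\frac{5d}{12t}$. We have $\mu(\Gamma')=\mu(\Gamma)-x$. Passing to $\Gamma''$ removes $d+1$ vertices and at most $d^2$ edges, so $\mu(\Gamma'')\le\mu(\Gamma)-\frac{13}{24}-dx$. It remains to check that
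\[
2^{-x}+2^{-13/24-dx}\le1 .
\]
The left side is a convex function of the real variable $d\in[t/5,t]$. Since $t\ge25$, at $d=t/5$ it is at most $2^{-11/24}+2^{-68/24}<0.73+0.15$, and at $d=t$ it is at most $2^{-1/8}+2^{-11/3}<0.918+0.079$.
\end{proof}

\begin{lemma}\label{lem:42}
Let $T=\{0,e_1,e_2,e_3\}\subseteq\F_2^3$ and $z=(1,1,1)$. Then $z\notin T+T$ and $|\cB(T,z)|\ge42$.
\end{lemma}

\begin{proof}
The set $T+T$ consists of all vectors except $z$. The translate $T+y$ is the Hamming ball of radius $1$ around $y$, and its complement is $T+y+z$. We list $z$-free sets $Y$ with distinct sums $T+Y$.

The empty set and the $8$ singletons give $9$ sums, of sizes $0$ and $4$. If $Y$ is one of the $24$ non-antipodal pairs, then the complement of $T+Y$ is the intersection of the two balls centered at the points of $Y+z$. This intersection is $Y+z$ itself if $Y+z$ is an edge of the cube, and is the other diagonal if $Y+z$ is a diagonal of a face. So we get $24$ sums of size $6$. The $8$ translates of $T$ give the $8$ sets of size $7$, and a face of the cube gives all of $\F_2^3$.
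\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
Lemma~\ref{lem:42} gives $2\gamma\ge\frac18\log42$, which exceeds $2/3$ because $42^3>2^{16}$.

Suppose that $|T|\ge25$. Form the bipartite graph on two copies of $\F_2^m$ in which $y$ and $x$ are adjacent when $x+y\in T$. If $B=T+Y$, then the set $\{y\mid y+T\subseteq B\}$ on the first side and the set $\F_2^m\setminus B$ on the second together form a maximal independent set, from which $B$ can be read off. By Lemma~\ref{lem:mis}, $\theta(T,z)\le2/3$.

Suppose now that $2\le|T|\le24$. After translating $T$ so that it contains $0$, the span of $T$ and $z$ has dimension at most $24$. So we may assume that $m=24$, and only finitely many pairs $(T,z)$ remain. The bound $\theta(T,z)\le2\gamma$ for $z\notin T+T$ is now the definition of $\gamma$, and it is enough to show that $\theta(T,z)<\frac12\log3$ for each pair. Take distinct $t,t'\in T$, and a linear functional $\ell$ with $\ell(z)=\ell(t+t')=1$. Both $Y=\ell^{-1}(0)$ and $Y=\ell^{-1}(1)$ are $z$-free, and both have $T+Y=\F_2^m$. Thus $|\cB(T,z)|$ is strictly smaller than the number $3^{2^{m-1}}$ of $z$-free sets.
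\end{proof}

\subsection{Concentration in a Frame}\label{sec:concentration}

\begin{definition}
A set $A$ is \emph{$\eta$-concentrated} if it fits a frame for which $|A\setminus A_0|\le\eta N$ and $|F^c\setminus kA|\le\eta N$.
\end{definition}

This property is invariant under translation, since translating $A$ and the frame by $x$ translates $kA$ and $F$ by the same vector.

\begin{theorem}\label{thm:concentration}
There is a function $\eta=\eta(n)=o(1)$ such that the sets $A\subseteq G$ that are not $\eta$-concentrated have at most $2^{(2/3+o(1))M}$ distinct $k$-fold sumsets.
\end{theorem}

We use two known results. The first is Green's regularity lemma. A coset $x+U$ of a subspace $U$ is \emph{$\eps$-regular} for $A$ if $\left|\sum_{u\in U}1_A(x+u)\chi(u)\right|\le\eps|U|$ for every nontrivial character $\chi$ of $U$.

\begin{lemma}[{\cite[Theorem 2.1]{Green}}]\label{lem:regularity}
For every $\eps\in(0,1/2)$ and every $A\subseteq\F_2^n$ there is a subspace $U$, of index bounded in terms of $\eps$ only, such that all but an $\eps$ fraction of the cosets of $U$ are $\eps$-regular for $A$.
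\end{lemma}

The second is the case $K<2$ of Even-Zohar's sharp form of the Freiman--Ruzsa theorem for sets of doubling $K$. For earlier work on this range see~\cite{Zemor,HP}.

\begin{lemma}[{\cite[Theorem 2]{EZ}}]\label{lem:doubling}
If $X\subseteq\F_2^m$ and $|X+X|<2|X|$, then the affine span of $X$ has at most $\frac87|X+X|$ elements.
\end{lemma}

The frame will come from the following lemma. Given $a_1,\dots,a_{k-1}\in G$ and $J\subseteq[k-1]=\{1,\dots,k-1\}$, we write $a_J=\sum_{i\in J}a_i$.

\begin{lemma}\label{lem:rigid}
Let $a_1,\dots,a_{k-1}\in G$, and let $X,Z\subseteq G$ be sets of size greater than $2M/3$, with $0\in X$ and $a_{[k-1]}\in Z$. Suppose that $Z$ is disjoint from $X+X+a_J$ for every proper subset $J$ of $[k-1]$. Then $V=X+X$ is a subspace of co-dimension $k-1$, and $a_1,\dots,a_{k-1}$ give a basis of $G/V$.
\end{lemma}

\begin{proof}
If $a_K\in X+X$ for some nonempty $K$, then $a_{[k-1]}\in X+X+a_{[k-1]\setminus K}$, contrary to the hypothesis. As $0\in X+X$, the $a_i$ are linearly independent. It also follows that $X$ meets each coset of their span at most once. We may thus write $G=G_0\times\F_2^{k-1}$, with $|G_0|=M$ and $a_i=(0,e_i)$, and
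\[
X=\{(u,\varphi(u))\mid u\in X_0\}
\]
for some $X_0\subseteq G_0$ and $\varphi:X_0\to\F_2^{k-1}$.

If $(u,s)\in Z$ and $(u,s')\in X+X$, then by hypothesis $s+s'$ is the all-ones vector $\vec1$. Since $|X_0|>M/2$, we have $X_0+X_0=G_0$, so every $u$ has such an $s'$. Therefore $Z=\{(u,\psi(u))\mid u\in Z_0\}$ for some $Z_0\subseteq G_0$ and some function $\psi$, and
\[
\varphi(u)+\varphi(u')=\psi(u+u')+\vec1\qquad\text{whenever $u,u'\in X_0$ and $u+u'\in Z_0$.}
\]

Fix $i\in[k-1]$. In the space $G_0\times\F_2$, which has $2M$ elements, let $X_i$ and $Z_i$ be the graphs of the coordinate functions $\varphi_i$ and $\psi_i$. By the last identity $X_i+X_i$ is disjoint from $Z_i$, so
\[
|X_i+X_i|\le2M-|Z|<\tfrac43M<2|X_i|.
\]
By Lemma~\ref{lem:doubling}, the affine span of $X_i$ has fewer than $\frac87\cdot\frac43M<2M$ elements. As $0\in X_i$, the set $X_i$ lies in a hyperplane. This hyperplane does not contain $(0,1)$, because $|X_0|>M/2$, so it is the graph of a linear functional on $G_0$.

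Hence $\varphi$ extends to a linear map on $G_0$. Its graph $V$ is a subspace complementary to the span of the $a_i$. It contains $X$, and $|X|>|V|/2$, so $X+X=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Fix $0<\delta<1/4$. We show that, for $n$ large in terms of $\delta$ and $k$, the sets that are not $2\delta$-concentrated have at most $3\cdot2^{2M/3+3h(2\delta)N}$ distinct $k$-fold sumsets. The theorem follows by letting $\delta$ tend to $0$ sufficiently slowly.

Let $A\subseteq G$ and $S=kA$. Take $U$ from Lemma~\ref{lem:regularity} with $\eps=\delta^3$. Let $X$ be the union of the $\eps$-regular cosets of $U$ in which $A$ has density at least $\delta$, and put
\[
R=A\setminus X,\qquad P=X+X+(k-2)A,\qquad Z=P^c .
\]
Then $|R|\le(\eps+\delta)N\le2\delta N$, and $P$ and $Z$ are unions of cosets of $U$.

We claim that $|P\setminus S|\le\delta N$. Let $C,C'\subseteq X$ be cosets of $U$, and suppose that the set $Q$ of points of $C+C'$ outside $(A\cap C)+(A\cap C')$ has density $\beta$ in $C+C'$. Translate $A\cap C$, $A\cap C'$ and $Q$ into $U$, by $x$, $x'$ and $x+x'$ for some $x\in C$ and $x'\in C'$. Let $p_1,p_2,p_3$ be the indicator functions of the translates. No three points, one from each translate, sum to $0$. With normalized Fourier coefficients, regularity, the Cauchy--Schwarz inequality and Parseval's identity give
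\[
0=\sum_\chi\widehat{p_1}(\chi)\widehat{p_2}(\chi)\widehat{p_3}(\chi)\ge\delta^2\beta-\eps,
\]
so $\beta\le\delta$. Every coset of $U$ in $P$ has the form $C+C'+b$ with $b\in(k-2)A$, and $S$ contains $(A\cap C)+(A\cap C')+b$. This proves the claim.

There are $N^{O_\delta(1)}$ possibilities for $U$, $X$ and $Z$. So there are at most $2^{3h(2\delta)N}$ possibilities for the tuple $(X,Z,R,P\setminus S)$, and this tuple determines $S\cap P$. Fix the tuple, and consider four cases.

\medskip\noindent
Case 1: $|X|\le2M/3$. Then $A=R\cup(A\cap X)$ has at most $2^{2M/3}$ possible values.

\medskip\noindent
Case 2: $|Z|\le2M/3$. Then $S\cap Z$, and hence $S$, has at most $2^{2M/3}$ possible values.

\medskip\noindent
Case 3: $Z$ is disjoint from $(A\cap X)+(k-1)A$. Then $S\cap Z=kR\cap Z$, so $S$ is determined.

\medskip\noindent
Case 4: none of the above holds. We show that $A$ is $2\delta$-concentrated. There are $x\in A\cap X$ and $a_1,\dots,a_{k-1}\in A$ with $x+a_1+\dots+a_{k-1}\in Z$. After translating $A$ by $x$, and the other sets accordingly, we may assume that $x=0$. Since $0\in A$, we have $jA\subseteq(k-2)A$ for all $j\le k-2$. In particular $X+X+a_J\subseteq P$ for every proper subset $J$ of $[k-1]$.

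By Lemma~\ref{lem:rigid}, $V=X+X$ is a subspace and $V,V+a_1,\dots,V+a_{k-1}$ is a frame. Its flat is $F=V+a_{[k-1]}$. The set $P=V+(k-2)A$ is a union of cosets of $V$. It contains every coset other than $F$, and it misses $a_{[k-1]}$. Hence $P=F^c$.

If some $b\in A$ lay in $V+a_K$ with $|K|\ge2$, then $b+a_{[k-1]\setminus K}$ would be an element of $F$ that is a sum of at most $k-2$ elements of $A$. This contradicts $P=F^c$. So $A$ fits the frame. Finally, $X\subseteq V$ gives $A\setminus A_0\subseteq R$, and $|F^c\setminus S|=|P\setminus S|\le\delta N$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

From now on \emph{concentrated} means $\eta$-concentrated for the function $\eta$ of Theorem~\ref{thm:concentration}, and a concentrated set comes with a frame as in the definition. The two theorems of this section complete the proof of Theorem~\ref{thm:iterated}.

\begin{theorem}\label{thm:upper}
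$|\cS_{n,k}\setminus(\cH_{n,k}\cup\cD)|$ is negligible.
\end{theorem}

\begin{theorem}\label{thm:missing}
$|\cH_{n,k}\setminus\cS_{n,k}|$ differs from $f(M-1)3^{M/2}$ by a negligible amount.
\end{theorem}

Both rest on the following consequence of Section~\ref{sec:translates}.

\begin{lemma}\label{lem:nonsimple}
The concentrated sets $A$ that are not simple and satisfy $A_0+A_0\ne V$ have at most $2^{(\theta_0+o(1))M}$ distinct $k$-fold sumsets. For $k=2$, those that also satisfy $(A_0+A_0)\cup(A_1+A_1)\ne V$ have at most $2^{(2\gamma+o(1))M}$ distinct sumsets.
\end{lemma}

\begin{proof}
Let $S=kA$, and choose $z\in V\setminus(A_0+A_0)$. There are $2^{o(M)}$ choices for the frame, for $z$, and for the sets $A\setminus A_0$ and $F^c\setminus S$, since these two sets have size $o(N)$. Once they are fixed, $S$ is determined by $S\cap F=T+A_0$, where $T=A_1+\dots+A_{k-1}$.

The set $T$ lies in a coset of $V$, and $|T|\ge2$ because $A$ is not simple. Translating $T$ and $C_0$ into $V$, we see that $S\cap F$ has at most $2^{\theta(T,z)M}$ possible values. In the second statement $T=A_1$, and we may choose $z\notin T+T$. Both bounds now follow from Theorem~\ref{thm:translates}.
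\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S=kA\notin\cH_{n,k}\cup\cD$. By Theorem~\ref{thm:concentration}, after discarding a negligible number of sets $S$ we may assume that $A$ is concentrated. As $S\notin\cH_{n,k}$, Lemma~\ref{lem:frame}(ii) gives $A_0+A_0\ne V$. By Lemma~\ref{lem:nonsimple}, we may then assume that $A$ is simple. As $S\notin\cD$, the set $A_0+A_0$ misses at least two elements of $V$. By Lemma~\ref{lem:zfree}, there are at most $N^{O(1)}7^{M/4}$ such simple sets $A$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
The upper bound is in Proposition~\ref{prop:H}. For the lower bound, consider the sets $S=F^c\cup B$ in which $F$ is an admissible flat with direction $V$, $B\subseteq F$, and $B+B=V\setminus\{z\}$ for some nonzero $z\in V$. By Lemma~\ref{lem:zfree}, $F$ is the affine span of $S^c$, so $S$ determines $F$, $B$ and $z$. By the same lemma, the number of these sets is $f(M-1)3^{M/2}$ up to a negligible error. We show that only a negligible number of them lie in $\cS_{n,k}$.

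Suppose that $S=kA$. By Theorem~\ref{thm:concentration}, we may assume that $A$ is concentrated. Let $F'$ be the flat of its frame. If $F'\ne F$, then all but $o(N)$ elements of $S^c$ lie in $F\cap F'$, and there are only $2^{(1/2+o(1))M}$ such sets $S$.

So let $F'=F$. By Lemma~\ref{lem:frame}(i), $B$ contains a translate of $A_0$, and hence $z\notin A_0+A_0$. By Lemma~\ref{lem:nonsimple}, we may assume that $A$ is simple. Then $B$ is a translate of $A_0$, so $A_0+A_0=V\setminus\{z\}$. Lemma~\ref{lem:frame}(iii) now shows that $S$ does not contain $F^c$, a contradiction.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} give the first formula of Theorem~\ref{thm:iterated}, and Theorem~\ref{thm:missing} gives the second. The third follows from these and the estimate for $|\cH_{n,k}|$ in Proposition~\ref{prop:H}. Theorem~\ref{thm:difference} is the case $k=2$.

\section{The Second Term for Ordinary Sumsets}\label{sec:second}

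In this section $k=2$ and $M=N/2$. We prove Theorem~\ref{thm:second} by comparing $\cS_n$ with a family that approximates it more closely than $\cH_n$ does. For a hyperplane $V$ and a nonempty set $B\subseteq V^c$, put
\[
\Phi(V,B):=B\cup(B+B).
\]
This is the sumset of $B\cup\{0\}$. Let $\cP_n\subseteq\cS_n$ be the family of all the sets $\Phi(V,B)$.

\begin{proposition}\label{prop:P}
$0\le(N-1)2^{N/2}-|\cP_n|\le2^{N/4+O(n^2)}$.
\end{proposition}

\begin{theorem}\label{thm:SP}
$|\cS_n\setminus\cP_n|=2^{(\gamma+o(1))N}$.
\end{theorem}

These two statements and the bounds on $\gamma$ in Theorem~\ref{thm:translates} give Theorem~\ref{thm:second}, since $\gamma>1/4$.

\begin{proof}[Proof of Proposition~\ref{prop:P}]
There are $(N-1)(2^M-1)$ pairs $(V,B)$, and $B=\Phi(V,B)\setminus V$. So it suffices to show that, for two distinct hyperplanes $V$ and $V'$, at most $2^{M/2+O(n^2)}$ sets $S$ can be written both as $\Phi(V,B)$ and as $\Phi(V',B')$.

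Let $S_1$, $S_2$ and $S_3$ be the intersections of $S$ with $V'\setminus V$, $V\setminus V'$ and $(V\cup V')^c$. Then $B=S_1\cup S_3$ and $B'=S_2\cup S_3$, so
\[
S_2=S_1+S_3\qquad\text{and}\qquad S_1=S_2+S_3 .
\]
As $B\neq\emptyset$, it follows that $S_3\ne\emptyset$, and we have $S_1=S_1+S_3+S_3$. Let $K\subseteq V\cap V'$ be the span of $S_3+S_3$. Then $S_1$ is a union of cosets of $K$, and $S_3$ lies in a single coset of $K$. There are at most $2^{n^2}$ choices for $K$. For each of them, the number of choices for $B$ is at most
\[
2^{M/(2|K|)}\cdot M2^{|K|}\le M2^{M/2+1},
\]
since $1\le|K|\le M/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SP}]
We start with the upper bound. Let $S=A+A\notin\cP_n$. Since $2\gamma>2/3$, Theorem~\ref{thm:concentration} allows us to assume that $A$ is concentrated. Put $B=S\setminus V=A_0+A_1$. Then
\[
S\cap V=(A_0+A_0)\cup(A_1+A_1)\subseteq B+B\subseteq V .
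\]
If $A$ is simple or $S\cap V=V$, then $S\cap V=B+B$ and $S=\Phi(V,B)$, which is excluded. So the second part of Lemma~\ref{lem:nonsimple} applies, and gives the bound $2^{(\gamma+o(1))N}$.

For the lower bound, fix a hyperplane $V$, a vector $x\notin V$, and a subspace $W\subseteq V$ of dimension $24$. Let $T\subseteq W$ and $z\in W$ attain the maximum in~\eqref{eq:gamma}. We take the family $\cB(T,z)$ in the space $V$, where it has $2^{2\gamma M}=2^{\gamma N}$ members.

Choose $B\in\cB(T,z)$ uniformly at random, and then choose $Y$ uniformly among the $z$-free subsets of $V$ with $T+Y=B$. By the product structure, the sets $Y\cap C$ are independent as $C$ ranges over the cosets of $W$ in $V$. Moreover, $Y\cap C$ equals any given $z$-free subset of $C$ with probability at least $p=4^{-|W|}$.

Let $u\in V\setminus\{z\}$. The sets $C\cup(C+u)$ partition $V$ into at least $M/(2|W|)$ parts. Each part contains a pair $\{y,y+u\}$, and this pair is $z$-free, so it lies in $Y$ with probability at least $p^2$. Hence $u\notin Y+Y$ with probability at most $(1-p^2)^{M/(2|W|)}$. By a union bound, $Y+Y=V\setminus\{z\}$ with probability $1-o(1)$.

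When this happens, the sumset of $T\cup(Y+x)$ is
\[
S_B:=(V\setminus\{z\})\cup(B+x),
\]
because $z\notin T+T$. Also $B+B=(Y+Y)+(T+T)=V$, because $|T|\ge2$. We thus obtain $(1-o(1))2^{\gamma N}$ distinct sumsets $S_B$ with $B+B=V$. It remains to show that few of them belong to $\cP_n$.

Suppose that $S_B=\Phi(V',B')$. Then $V'\ne V$, since otherwise $S_B$ would contain $B+B=V$. The set $B'=S_B\setminus V'$ contains at least $M/2-1$ points of $V\setminus V'$. If $|B'|>M/2$, then $B'+B'=V'$, so $B+x$ contains $V'\setminus V$. If $|B'|\le M/2$, then $B+x$ has at most one point outside $V'$. Altogether this leaves at most $M2^{M/2}$ choices of $B$ for each $V'$. The total is $2^{N/4+O(n)}=o(2^{\gamma N})$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

The main question left open is the value of $\gamma$. The maximum in~\eqref{eq:gamma} is finite, but the search space is far too large to enumerate. There is some evidence that Lemma~\ref{lem:42} gives the maximum. If $T$ consists of $t$ affinely independent points, then the graph in the proof of Theorem~\ref{thm:translates} is a disjoint union of copies of the cube $Q_t$, so $\theta(T,z)\le2^{1-t}\log\mis(Q_t)$. For $t=2,\dots,6$ the values of $\mis(Q_t)$ are $2$, $6$, $42$, $1670$ and $1281402$~\cite{OEIS}, and the resulting bounds are approximately
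\[
0.5,\qquad 0.646,\qquad 0.674,\qquad 0.669,\qquad 0.634 .
\]
As $t$ grows they tend to $1/2$~\cite{IK,KP}. The configuration of Lemma~\ref{lem:42} is specified by a hyperplane $V$, a $3$-dimensional subspace of $V$ and a nonzero vector $z$ in that subspace, and there are $(1+o(1))N^4/192$ such choices. We therefore conjecture that
\[
|\cS_n|-(N-1)2^{N/2}\sim\frac{N^4}{192}\,42^{N/16}.
\]

Our use of the regularity lemma restricts Theorem~\ref{thm:iterated} to fixed $k$. It would be interesting to know how fast $k$ may grow with $n$ before the formula $|\cS_{n,k}|\sim f2^M$ fails. We have not addressed the other question raised in~\cite{AZ}, of counting the sumsets in $\F_p^n$ for odd~$p$.

\end{document}
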